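\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\E}{\mathrm{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\mcal}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\mb}{\mathbf}
\newcommand{\mbb}{\mathbb}
\newcommand{\msf}{\mathsf}
\newcommand{\bS}{\mathbf{S}}
\allowdisplaybreaks

\title{The Capacity Region of Injective Interference Channels with Intermittent Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study intermittent feedback in two-user interference channels where each receiver can recover its interference from its output and its own transmitter's input. This class contains all El Gamal--Costa channels, and it allows noise. We determine the capacity region for every channel in the class and every stationary ergodic feedback state process. For i.i.d.\ and Markov states the region is single-letter. The result of Karakus, Wang and Diggavi for the linear deterministic model is a special case. In contrast to that model, the region in general depends on the correlation between the two feedback links. We also show that the assumptions on state knowledge cannot be dropped. Hiding the states from the receivers costs at most two bits per user for i.i.d.\ on--off links, but it can strictly reduce capacity even in the linear model. Hiding one link's state from the other transmitter can cost an unbounded number of bits.
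\end{abstract}

\section{Introduction}
The injective deterministic channels of El Gamal and Costa \cite{EGC} are a basic class of two-user \emph{interference channels} (IC) whose capacity is known at all interference strengths. Their capacity region was found in \cite{EGC} when there is no feedback, and by Suh and Tse \cite{ST} when feedback is perfect. It is natural to ask what happens between these extremes, when the feedback links work only part of the time.

Karakus, Wang and Diggavi \cite{KWD13} introduced this \emph{intermittent} feedback model. Each transmitter sees the output of its own receiver through an erasure link, and the receivers do not code. They found the capacity region when the forward channel is given by binary shift matrices and the erasures are i.i.d.\ in time. In this work we solve the problem for the whole injective class.

Several later and related works are relevant. The journal paper \cite{KWD15} approximates the Gaussian capacity region within a constant gap. It also shows that in the shift-matrix model each transmitter needs only the state of its own link. Zaidi \cite{Zaidi} considered the El Gamal--Costa class with intermittent feedback, and gave an inner bound based on noisy network coding, without a converse. Exact regions are known for the shift-matrix model with rate-limited feedback \cite{VSA} and with noisy feedback \cite{QPEG}. Kolte, \"Ozg\"ur and Permuter solved an injective deterministic Z-channel with one-sided partial cribbing \cite{KOP2} and a state-dependent multiple access channel with partial cribbing \cite{KOP}. Without feedback, noisy extensions of the El Gamal--Costa class were treated by Chong and Motani \cite{CM}.

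Our main contribution is the capacity region of every injective IC, deterministic or noisy, with intermittent feedback. The states may have memory, and the feedback may reveal only part of the output. The formula contains the results of \cite{EGC}, \cite{ST} and \cite{KWD13}. It also shows that two conclusions of \cite{KWD13} do not survive outside the linear model. The region can depend on the joint distribution of the two links, and perfect-feedback performance may be out of reach for all independent links that sometimes fail.

The scheme places Han--Kobayashi rate splitting \cite{HK} on top of a cooperation codeword, selected by a hash of everything the two transmitters have overheard. The observation that the overheard signals are common knowledge comes from \cite{KWD13}. Cooperating on a hash without decoding is the \emph{cooperative-bin-forward} idea of \cite{KOP}.

In the linear model one input distribution is optimal for all the outer bounds, so these can be proved one at a time. In general they have to hold for one and the same distribution. Building on the genie arguments of \cite{ST,KWD13} and the conditional independence argument of Willems \cite{W82}, we extract from an arbitrary code one auxiliary variable and two ``common rates''. These satisfy exactly the decoding constraints of the scheme.

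Finally, we ask whether the formula holds without the assumption that all nodes learn the states. It does not, and we give counterexamples on both the receiver side and the transmitter side.

Section~\ref{sec_Form} describes the model and Section~\ref{sec_Result} states the results. Sections~\ref{sec_Ach} and~\ref{sec_Conv} prove the capacity theorem, and Section~\ref{sec_State} treats state knowledge. Supporting facts are proved in the appendices.

\section{Problem Formulation}\label{sec_Form}
All alphabets are finite, logarithms are to base two, and $(i,j)$ ranges over $(1,2)$ and $(2,1)$. Transmitter $i$ (Tx$i$) sends $X_i$ and causes the interference $V_i=g_i(X_i)$ at receiver $j$ (Rx$j$). The forward channel is memoryless, with
\[
p(y_1,y_2|x_1,x_2)=p(y_1|x_1,v_2)\,p(y_2|x_2,v_1).
\]
We assume that it is \emph{injective}: $V_j$ is a function of $(X_i,Y_i)$. That is, for each $x_i$ the distributions $p(\cdot|x_i,v_j)$ have disjoint supports as $v_j$ varies. The deterministic injective channels are those of \cite{EGC}.

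The feedback state $\{S[t]\}$ is a stationary ergodic process, independent of the messages and the channel noise. After time $t$, Tx$i$ observes $\wt Y_i[t]=\phi_i(Y_i[t],S[t])$. We assume that this reveals a part $\wt V_j=\tau_j(V_j,S)$ of the interference, and nothing more about it:
\begin{itemize}
\item[(F1)] $\wt V_j$ is a function of $(X_i,\wt Y_i,S)$;
\item[(F2)] $p(\wt y_i|x_i,v_j,s)$ depends on $v_j$ only through $\tau_j(v_j,s)$.
\end{itemize}
There are two main examples.

\emph{On--off feedback}, for any injective channel. Here $S=(S_1,S_2)\in\{0,1\}^2$. The pair $(\wt Y_i,\wt V_j)$ equals $(Y_i,V_j)$ if $S_i=1$ and is erased otherwise. We write $p_i=\Pr(S_i=1)$ and $q_{ab}=\Pr(S=(a,b))$.

\emph{Linear feedback}, for a linear channel $Y_i=\mb H_{ii}X_i+\mb H_{ij}X_j$ with arbitrary matrices over a finite field $\mbb F$. Here $V_j=\mb H_{ij}X_j$, $\wt Y_i=\mb F_i(S)Y_i$ and $\wt V_j=\mb F_i(S)V_j$. The model of \cite{KWD13} has $\mbb F=\mbb F_2$, $\mb F_i=S_i\mb I$ and i.i.d.\ states, and $\mb H_{ij}$ shifts the top $n_{ij}$ levels of its input to the bottom.

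The messages $W_1,W_2$ are independent and uniform, with rates $R_1,R_2$. The input $X_i[t]$ is a function of $(W_i,\wt Y_i^{t-1},S^{t-1})$, and Rx$i$ decodes $W_i$ from $(Y_i^N,S^N)$. The transmitters' knowledge is as in \cite{KWD13}. The receivers' knowledge of the states is left implicit there and is stated in \cite{KWD15}. The capacity region $\mcal C$ is the closure of the set of rate pairs achievable with vanishing average error probability.

\section{Main Result}\label{sec_Result}
For $k\ge0$ let $Q=(S[-k],\dots,S[-1])$ and $S=S[0]$, so that $Q$ is constant when $k=0$. Let $\mcal P_k$ be the set of distributions
\[
p(q,s)\,p(u|q)\,p(x_1|u)\,p(x_2|u)
\]
in which $U$ is finite and determines $Q$. For $P\in\mcal P_k$ define
\begin{align*}
\msf a_i&=I(X_i;Y_i|V_1,V_2,U), &
\msf s_i&=I(X_i,V_j;Y_i,\wt V_j|V_i,U,S),\\
\msf t_i&=I(X_i;Y_i,\wt V_i|V_j,U,S), &
\msf e_i&=I(X_i,V_j;Y_i,\wt V_1,\wt V_2|U,S),
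\end{align*}
and $\msf n_i=\min\{I(X_i,V_j;Y_i|Q),\msf e_i\}$. Let $\mcal R(P)$ be the set of non-negative $(R_1,R_2)$ such that, for both choices of $(i,j)$,
\begin{align}
R_i&\le\min\{\msf t_i,\msf n_i\},\label{eq_1}\\
R_1+R_2&\le \msf a_i+\msf n_j,\label{eq_2}\\
R_1+R_2&\le \msf s_1+\msf s_2,\label{eq_3}\\
2R_i+R_j&\le \msf a_i+\msf n_i+\msf s_j.\label{eq_4}
\end{align}
Let $\mcal R_k$ be the union of $\mcal R(P)$ over $P\in\mcal P_k$.

\begin{theorem}[Capacity Region]\label{thm_Cap}
For every injective IC with feedback satisfying (F1) and (F2), $\mcal C$ is the closure of $\bigcup_k\mcal R_k$. If the states are i.i.d., then $\mcal C=\mcal R_0$. If they are Markov of order $k$, then $\mcal C=\mcal R_k$. It suffices to let $U$ take $|\mcal X_1||\mcal X_2|+7$ values for each value of $Q$.

If the transmitters also know the current state, or even the whole state sequence in advance, then the capacity region is given by the same single-letter formula with $Q=S$.
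\end{theorem}

For i.i.d.\ on--off feedback, averaging over $S$ gives
\begin{align}
\msf s_i&=I(X_i,V_j;Y_i|V_i,U)+p_iH(V_j|Y_i,V_i,U),\notag\\
\msf t_i&=I(X_i;Y_i|V_j,U)+p_jH(V_i|Y_i,V_j,U),\label{eq_onoff}\\
\msf e_i&=I(X_i,V_j;Y_i|U)+p_iH(V_j|Y_i,U)+p_jH(V_i|Y_i,U)-q_{11}I(V_1;V_2|Y_i,U).\notag
\end{align}
When $p_1=p_2=0$, $U$ is only a time-sharing variable, and for deterministic channels we obtain the region of \cite{EGC}. When $p_1=p_2=1$, the bounds involving $\msf s_i$ or $\msf e_i$ are redundant, and we obtain the region of \cite{ST}. In between, the joint distribution of the links enters through $\msf e_i$ alone. For fixed $p_1,p_2$, the region can only grow as $q_{11}$ decreases.

For linear channels the terms $\msf e_i$ are inactive.

\begin{corollary}[Linear Channels]\label{cor_Lin}
For a linear channel with linear feedback, $\mcal C$ is given by \eqref{eq_1}--\eqref{eq_4}, in units of $\log|\mbb F|$, with
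\begin{align*}
\msf a_i&=\rk\begin{bmatrix}\mb H_{ii}\\ \mb H_{ji}\end{bmatrix}-\rk\mb H_{ji},&
\msf s_i&=\E\,\rk\begin{bmatrix}\mb H_{ii}&\mb H_{ij}\\ \mb 0&\mb F_i(S)\mb H_{ij}\\ \mb H_{ji}&\mb 0\end{bmatrix}-\rk\mb H_{ji},\\
\msf t_i&=\E\,\rk\begin{bmatrix}\mb H_{ii}\\ \mb F_j(S)\mb H_{ji}\end{bmatrix},&
\msf n_i&=\rk\begin{bmatrix}\mb H_{ii}&\mb H_{ij}\end{bmatrix}.
\end{align*}
This holds for every stationary ergodic state process, whether or not it is known in advance.
\end{corollary}

For shift matrices and on--off links these quantities are
\begin{equation}\label{eq_shift}
\begin{aligned}
\msf a_i&=(n_{ii}-n_{ji})^+,&\qquad \msf s_i&=\max\{\msf a_i,n_{ij}\}+p_i\min\{\msf a_i,n_{ij}\},\\
\msf t_i&=n_{ii}+p_j(n_{ji}-n_{ii})^+,& \msf n_i&=\max\{n_{ii},n_{ij}\},
\end{aligned}
\end{equation}
which is the main theorem of \cite{KWD13}. The simplest nonlinear example behaves differently.

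\begin{corollary}[Binary Adder]\label{cor_Add}
Let $X_i\in\{0,1\}$ and $Y_1=Y_2=Y=X_1+X_2\in\{0,1,2\}$, with i.i.d.\ on--off feedback. Put $\theta=1-q_{00}$. Then $\mcal C$ is the union over $p(u)p(x_1|u)p(x_2|u)$ of the regions
\[
R_i\le H(X_i|U),\qquad R_1+R_2\le\min\{H(Y),\,H(Y|U)+\theta H(X_1|Y,U)\}.
\]
The sum capacity is strictly increasing in $\theta\in[0,1]$.
\end{corollary}

Thus, with $p_1=p_2=1/2$, two links that are never on together achieve the perfect-feedback region, while independent links do not. In fact independent links fall short for all $p_1,p_2<1$. Both corollaries are proved in Appendix~\ref{app_Eval}.

Our second theorem concerns the assumptions on state knowledge.

\begin{theorem}[State Knowledge]\label{thm_State}
Let the states be i.i.d.
\begin{itemize}
\item[(a)] If $(R_1,R_2)\in\mcal C$, then $\big((R_1-H(S))^+,(R_2-H(S))^+\big)$ lies in the capacity region with receivers that do not know the states.
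\item[(b)] Take any on--off links with $0<p_1<1$, an integer $\kappa\ge1/p_1$, and the shift-matrix channel with $(n_{11},n_{12},n_{21},n_{22})=(\kappa+1,\kappa,1,\kappa)$. Then $(1,\kappa)\in\mcal C$, but this pair lies outside the capacity region with receivers that do not know the states.
\item[(c)] Take independent on--off links with $p_1=1/2$. For every integer $m\ge1$ there is an injective deterministic IC such that $\mcal C$ contains a pair with $R_1+2R_2=9m/2$, while every achievable pair has $R_1+2R_2\le4m+3$ if Tx2 is not told $S_1$.
\end{itemize}
\end{theorem}

By (b), the theorem of \cite{KWD13} itself requires that the receivers know the states. By (c), the sufficiency of local state knowledge at the transmitters, shown in \cite{KWD15} for shift matrices, does not extend to the injective class, even up to a constant gap. We do not determine the exact capacity regions in these two restricted models. The Gaussian IC is not injective in our sense and is not covered.

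\section{Achievability Proof}\label{sec_Ach}
\subsection{High-level Description}
We use $B$ blocks of length $N$. In each block user $i$ sends a common message of rate $R_{ic}$ and a private message of rate $R_{ip}$, with $R_i=R_{ic}+R_{ip}$. At the end of a block both transmitters know $(\wt V_1^N,\wt V_2^N)$: Tx$i$ computes $\wt V_i^N$ from its input and the states, and $\wt V_j^N$ by (F1). They hash this pair together with the current cooperation index to form the next index.

The receivers decode backwards. The hash is long enough that it in effect reveals the overheard signals. Its length costs nothing, because the larger number of wrong indices is offset exactly by the smaller chance that each one passes the next hash check.

\subsection{Codebook Generation and Detailed Coding Process}
Fix $P\in\mcal P_k$ and $r>R_1+R_2+\log|\mcal S|$. Let $Q[t]=(S[t-k],\dots,S[t-1])$. After $k$ idle channel uses, both transmitters know $Q[t]$ at time $t$. If they know the current state, we may take $Q[t]=S[t]$ instead, with no other change. The following construction is carried out independently for each block $b$.

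{\flushleft\bf Codebook Generation}:\par
For each time $t$ in the block and each value $q$, independently, draw
\begin{itemize}
\item $U[t](\ell)\sim p(u|q)$ for each $\ell\in[1:2^{Nr}]$;
\item $V_i[t](\ell,w_{ic})\sim p(v_i|u)$, given $U[t](\ell)$, for each $w_{ic}\in[1:2^{NR_{ic}}]$;
\item $X_i[t](\ell,w_{ic},w_{ip})\sim p(x_i|v_i,u)$, given these two symbols, for each $w_{ip}\in[1:2^{NR_{ip}}]$.
\end{itemize}
At time $t$ the symbols drawn for $q=Q[t]$ are used. Given the states, this is an ordinary superposition codebook with independent letters. Also draw a function $h_b(\ell,s^N,\wt v_1^N,\wt v_2^N)$ whose values are independent and uniform on $[1:2^{Nr}]$.

{\flushleft\bf Encoding}:\par
Put $\ell_1=1$. In block $b$, Tx$i$ sends $X_i^N(\ell_b,W_{ic}(b),W_{ip}(b))$. Afterwards both transmitters compute
\[
\ell_{b+1}=h_b(\ell_b,S^N,\wt V_1^N,\wt V_2^N)
\]
from the signals of that block. After block $B$ they jointly send $\ell_{B+1}$ to each Rx$i$ with $R_i>0$, using a point-to-point code for the channel $(X_1,X_2)\to Y_i$. This channel has positive capacity, since $0<R_i\le\msf n_i$. The last phase takes $O(N)$ channel uses, independently of $B$, so its cost in rate vanishes as $B\to\infty$.

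{\flushleft\bf Decoding}:\par
A receiver with rate zero does nothing. We describe Rx1; Rx2 is symmetric. Suppose it knows $\ell_{b+1}$. A candidate $(\ell,w_{1c},w_{1p},w_{2c})$ specifies codewords $U^N,X_1^N,V_2^N$, and with the states also a pair $(\wt v_1^N,\wt v_2^N)$. The candidate is accepted if these codewords are jointly $\epsilon$-typical with $(Q^N,S^N,Y_1^N)$ and
\[
h_b(\ell,S^N,\wt v_1^N,\wt v_2^N)=\ell_{b+1}.
\]
If all accepted candidates have the same $(\ell,w_{1c},w_{1p})$, Rx1 outputs this triple and moves to block $b-1$.

\subsection{Analysis}\label{sec_Analysis}
Condition on the state process and on $\ell_b$. Both are independent of the codebook, hash function, messages and noise of block $b$. By the ergodic theorem $(Q^N,S^N)$ is typical with probability tending to one. By the conditional typicality lemma \cite{EK}, the true candidate is then accepted with probability tending to one.

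For wrong candidates we use the joint typicality lemma \cite{EK}: if $C^N\sim\prod_tp(c_t|a_t)$, then for any $(a^N,b^N)$ the triple $(a^N,b^N,C^N)$ is $\epsilon$-typical with probability at most $2^{-N(I(B;C|A)-\delta)}$, where $\delta\to0$ as $\epsilon\to0$. There are three kinds of wrong candidate.

\emph{1) $\ell\ne\ell_b$.} There are at most $2^{N(r+R_1+R_{2c})}$ of these. Their codewords are independent of $Y_1^N$ given the states, so each is typical with probability at most $2^{-N(I(X_1,V_2;Y_1|Q)-\delta)}$. The hash is evaluated at an argument different from the true one, so it matches independently with probability $2^{-Nr}$. Hence it suffices that $R_1+R_{2c}<I(X_1,V_2;Y_1|Q)$.

\emph{2) $\ell=\ell_b$, and $(\wt v_1^N,\wt v_2^N)$ differs from the true pair.} The hash again matches with probability $2^{-Nr}$. The total probability is at most $2^{N(R_1+R_{2c}-r)}\to0$.

\emph{3) $\ell=\ell_b$, and $(\wt v_1^N,\wt v_2^N)$ equals the true pair.} Since $\wt V_i$ is a letterwise function of $(V_i,S)$, an accepted candidate is jointly typical with the true $(Q^N,S^N,Y_1^N,\wt V_1^N,\wt V_2^N)$. The wrong parts of its codewords are independent of these sequences, given the states and the correct parts. The lemma gives the following sufficient conditions.
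\begin{center}
\begin{tabular}{ccc|c|l}
$w_{1c}$&$w_{1p}$&$w_{2c}$&correct parts&condition\\ \hline
correct&wrong&correct&$U,V_1,V_2$&$R_{1p}<\msf a_1$\\
correct&wrong&wrong&$U,V_1$&$R_{1p}+R_{2c}<\msf s_1$\\
wrong&any&correct&$U,V_2$&$R_1<\msf t_1$\\
wrong&any&wrong&$U$&$R_1+R_{2c}<\msf e_1$
\end{tabular}
\end{center}
A candidate in which only $w_{2c}$ is wrong causes no error. A union bound over the $B$ blocks shows that the error probability vanishes as $N\to\infty$, for small enough $\epsilon$.

\subsection{Rate Region Evaluation}
Suppose that non-negative rates satisfy
\begin{equation}\label{eq_split}
R_{ip}\le\msf a_i,\qquad R_{ip}+R_{jc}\le\msf s_i,\qquad R_i\le\msf t_i,\qquad R_i+R_{jc}\le\msf n_i .
\end{equation}
Multiply all rates by a factor slightly less than one. Every constraint with a positive left side becomes strict. At a receiver with positive rate, a constraint with left side zero corresponds to an empty set of candidates. Hence $(R_1,R_2)\in\mcal C$. The next fact, proved in Appendix~\ref{app_Split}, completes the achievability proof.

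\begin{fact}\label{fact_split}
Every $(R_1,R_2)\in\mcal R(P)$ can be split into non-negative rates satisfying \eqref{eq_split}.
\end{fact}

\section{Converse Proof}\label{sec_Conv}
Fix $k$ and a code of length $N$. Let $\bS=S[1-k:N]$ and
\[
U_t=\big(\wt V_1^{t-1},\wt V_2^{t-1},S[1-k:t-1]\big),\qquad
d_i=\frac1N\sum_{t=1}^NH\big(V_i[t]\,\big|\,V_i^{t-1},U_t,\bS\big).
\]
The number $d_i\ge0$ will play the role of $R_{ic}$. Let $J$ be uniform on $[1:N]$ and independent of everything else. Put $U=(J,U_J)$, and let $Q,S,X_i,Y_i$ be the values of the corresponding processes at time $J$. Write $\hat{\msf a}_i,\hat{\msf s}_i,\hat{\msf t}_i,\hat{\msf e}_i,\hat{\msf n}_i$ for the quantities of Section~\ref{sec_Result} computed from these variables. We use three facts, proved in Appendix~\ref{app_Facts}.

\begin{fact}\label{fact_ind}
Given $\bS$, the following are Markov chains:
\[
X_1[t]-U_t-X_2[t],\qquad (W_i,Y_i^{t-1})-(V_j^{t-1},U_t)-V_j[t].
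\]
\end{fact}

\begin{fact}\label{fact_low}
$N^{-1}H(Y_i^N|W_i,\bS)=d_j+H(Y_i|X_i,V_j)$.
\end{fact}

\begin{fact}\label{fact_up}
$N^{-1}H(Y_i^N|\bS)\le H(Y_i|X_i,V_j)+\min\{d_1+d_2+\hat{\msf a}_i,\ d_i+\hat{\msf s}_i,\ d_j+\hat{\msf t}_i,\ \hat{\msf n}_i\}$.
\end{fact}

\subsection{Bounds on the Rates}
By Fano's inequality, $R_i':=R_i-\epsilon_N\le N^{-1}I(W_i;Y_i^N|\bS)$, where $\epsilon_N\to0$ along any sequence of codes with vanishing error probability. Subtracting Fact~\ref{fact_low} from Fact~\ref{fact_up} gives
\begin{equation}\label{eq_four}
R_i'-d_i\le\hat{\msf a}_i,\qquad R_i'-d_i+d_j\le\hat{\msf s}_i,\qquad R_i'\le\hat{\msf t}_i,\qquad R_i'+d_j\le\hat{\msf n}_i .
\end{equation}
The last two inequalities give \eqref{eq_1}. The other bounds follow by addition:
\begin{align*}
R_1'+R_2'&=(R_i'-d_i)+(R_j'+d_i)\le\hat{\msf a}_i+\hat{\msf n}_j,\\
R_1'+R_2'&=(R_1'-d_1+d_2)+(R_2'-d_2+d_1)\le\hat{\msf s}_1+\hat{\msf s}_2,\\
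2R_i'+R_j'&=(R_i'-d_i)+(R_i'+d_j)+(R_j'-d_j+d_i)\le\hat{\msf a}_i+\hat{\msf n}_i+\hat{\msf s}_j .
\end{align*}

\subsection{The Input Distribution}
By causality, $(U_t,X_1[t],X_2[t])$ is independent of $S[t:N]$ given $S[1-k:t-1]$. Together with Fact~\ref{fact_ind}, this shows that our variables have a distribution of the form $p(u,s)p(x_1|u)p(x_2|u)$. Also $U$ determines $Q$, and by stationarity $(Q,S)$ has the prescribed distribution. Moreover
\[
I(S;U|Q)\le\gamma_k:=H(S[0]\,|\,S[-k:-1])-\lim_{l\to\infty}H(S[0]\,|\,S[-l:-1]),
\]
and $\gamma_k\to0$ as $k\to\infty$.

Replace $p(u,s)$ by $p(u)p(s|q)$. This gives a distribution $P\in\mcal P_k$, and by Pinsker's inequality it moves $p(u,s)$ by at most $\sqrt{\gamma_k}$ in total variation. The terms $\hat{\msf a}_i$ and $I(X_i,V_j;Y_i|Q)$ do not change. Each of $\hat{\msf s}_i,\hat{\msf t}_i,\hat{\msf e}_i$ is the expectation of a fixed function of $(U,S)$ with values in $[0,L]$, where $L=\log(|\mcal X_1||\mcal X_2|)$. So each changes by at most $L\sqrt{\gamma_k}$.

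Therefore $(R_1,R_2)$ satisfies \eqref{eq_1}--\eqref{eq_4} for $P$ up to an additive error $\eta=3(\epsilon_N+L\sqrt{\gamma_k})$. The right sides are non-negative and the coefficients are non-negative integers, so
\[
\big((R_1-\eta)^+,(R_2-\eta)^+\big)\in\mcal R_k .
\]
Letting $N\to\infty$ and then $k\to\infty$ proves the general statement.

For the cardinality bound, apply the support lemma \cite{EK} to the connected compact set of product input distributions, separately for each $q$. We preserve $p(x_1,x_2|q)$ and the contributions to the eight terms $\msf a_i,\msf s_i,\msf t_i,\msf e_i$, which is $|\mcal X_1||\mcal X_2|+7$ continuous functionals. In particular $\mcal R_k$ is compact. For a Markov process of order $k$, including the i.i.d.\ case $k=0$, we have $\gamma_k=0$ and hence $\mcal C=\mcal R_k$.

Finally, suppose the transmitters know $S^N$ in advance. Take $\bS=S^N$, $U_t=(\wt V_1^{t-1},\wt V_2^{t-1},\bS)$ and $Q[t]=S[t]$. The three facts are proved conditionally on $\bS$, so they still hold. The resulting distribution has the required form with $Q=S$, and no replacement is needed. This completes the proof of Theorem~\ref{thm_Cap}.

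\section{The Role of State Knowledge}\label{sec_State}
We now prove Theorem~\ref{thm_State}. In this section $\bS=S^N$.

\subsection{Receivers without States: a Bounded Loss}
Use the scheme of Section~\ref{sec_Ach} with $k=0$. Let each candidate include a guess $\hat s^N$, which replaces $S^N$ in the decoding rule. Candidates with $\ell=\ell_b$ and $\hat s^N=S^N$ are treated as before. Those with $\ell=\ell_b$ and $\hat s^N\ne S^N$ pass the hash check with total probability at most $|\mcal S|^N2^{N(R_1+R_2-r)}\to0$. For $\ell\ne\ell_b$, only typical guesses can be accepted, so the count grows by a factor of at most $2^{N(H(S)+\delta)}$. The only new condition at Rx$i$ is therefore
\[
R_i+R_{jc}<I(X_i,V_j;Y_i)-H(S).
\]
Start from rates satisfying \eqref{eq_split}, and lower the common and private rates until $R_i$ has become $(R_i-H(S))^+$ for both users. After scaling as before, the new condition holds at every receiver whose rate is still positive. This proves (a).

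\subsection{Receivers without States: a Strict Loss}
For the channel in (b), \eqref{eq_shift} gives
\[
(\msf a_1,\msf s_1,\msf t_1,\msf n_1)=(\kappa,\kappa+p_1\kappa,\kappa+1,\kappa+1),\qquad
(\msf a_2,\msf s_2,\msf t_2,\msf n_2)=(0,1,\kappa,\kappa).
\]
The rates $R_{1p}=1$, $R_{2c}=\kappa$, $R_{1c}=R_{2p}=0$ satisfy \eqref{eq_split}, so $(1,\kappa)\in\mcal C$.

Write $X_1=(K,X')$ with $K\in\mbb F_2$ and $X'\in\mbb F_2^\kappa$, and let $V\in\mbb F_2^\kappa$ be the top $\kappa$ levels of $X_2$. Omitting a constant level,
\[
Y_1=(K,Z),\qquad Z=X'+V,\qquad Y_2=V+(0,\dots,0,K).
\]
Suppose there are codes whose receivers do not use the states, with rates tending to $(1,\kappa)$ and vanishing error probability. We show that $K^N$ must carry nearly $N$ bits that can be computed both from $Z^N$ and from an erased version of $Z^N$, and that this is impossible.

\emph{Step 1.} Since $I(W_2;Y_2^N|\bS)\ge\kappa N-o(N)$ and $H(Y_2^N)\le\kappa N$, we have $H(Y_2^N|W_2,\bS)=o(N)$. The triple $(W_2,\bS,Y_2^N)$ determines $X_2^N$ and hence $K^N$. Therefore
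\begin{equation}\label{eq_b1}
I(W_1;K^N|\bS)\le I(W_1;K^N|W_2,\bS)\le H(K^N|W_2,\bS)=o(N).
\end{equation}

\emph{Step 2.} Put $\wt Z=(S,S_1Z)$. By induction on time, $(W_1,\wt Z^N)$ determines $X_1^N$, and in particular $K^N$. Thus $(W_1,\bS,Z^N)$ determines $V^N$ and $Y_2^N$, which gives $H(Z^N|W_1,\bS)\ge I(W_2;Y_2^N|W_1,\bS)\ge\kappa N-o(N)$. So
\begin{equation}\label{eq_b2}
\Delta:=\kappa N-H(Z^N|W_1,\bS)=o(N).
\end{equation}

\emph{Step 3.} Because Rx1 decodes from $Y_1^N$ alone,
\[
N-o(N)\le I(W_1;Y_1^N)\le(\kappa+1)N-H(Z^N|W_1)-H(K^N|Z^N,W_1).
\]
By \eqref{eq_b2},
\begin{equation}\label{eq_b3}
H(K^N|Z^N,W_1)=o(N).
\end{equation}

\emph{Step 4.} On the other hand,
\begin{align*}
N-o(N)\le I(W_1;Y_1^N|\bS)&\le I(W_1;K^N|\bS)+\kappa N-H(Z^N|K^N,W_1,\bS)\\
&=I(W_1;K^N|\bS)+\Delta+H(K^N|W_1,\bS).
\end{align*}
By \eqref{eq_b1} and \eqref{eq_b2},
\begin{equation}\label{eq_b4}
H(K^N|W_1)\ge N-o(N).
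\end{equation}

\emph{Step 5.} We use a hypercontractive inequality \cite{AG} in its relative entropy form \cite{Nair}. A direct proof is given in Appendix~\ref{app_Hyp}. Let $\mu$ be the distribution of $(Z,S)$ under which $Z$ is uniform and independent of $S$, and $S$ has its true distribution.

\begin{fact}\label{fact_hyp}
If $p_1<1$, there is $c\in(0,1)$ such that for all $N$ and all distributions $\rho$ of $(Z^N,S^N)$ supported in the support of $\mu^N$,
\[
D(\rho_{Z^N}\|\mu_Z^N)+D(\rho_{\wt Z^N}\|\mu_{\wt Z}^N)\le(2-c)\,D(\rho\|\mu^N).
\]
\end{fact}

Apply this to the conditional distribution given $(W_1,K^N)$, and average. The left side is at least
\[
I(K^N;Z^N|W_1)+I(K^N;\wt Z^N|W_1)=2H(K^N|W_1)-H(K^N|Z^N,W_1).
\]
The divergence on the right averages to
\[
\kappa N+H(\bS)-H(Z^N,\bS|W_1,K^N)=\Delta+H(K^N|W_1).
\]
Hence $c\,H(K^N|W_1)\le H(K^N|Z^N,W_1)+2\Delta$. This is $o(N)$ by \eqref{eq_b2} and \eqref{eq_b3}, contradicting \eqref{eq_b4}. This proves (b).

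\subsection{A Transmitter without the Other State: an Unbounded Loss}
Let $X_1=(A_1,K_1,M)$ and $X_2=V_2=(A_2,K_2)$, where $A_i,K_i\in\mbb F_2^m$ and $M\in\mbb F_2^{2m}$. Let $V_1$ be constant and
\[
Y_1=(A_1+A_2,\ K_2,\ M'),\qquad Y_2=A_2,\qquad
M'=\begin{cases}M,&K_1=K_2,\\0,&K_1\ne K_2.\end{cases}
\]
This channel is injective. Tx2 can use $K_2$ to describe its interference $A_2$ to Rx1, but it then blocks $M$ unless Tx1 can predict $K_2$.

Take $U=K_1=K_2$, with $U,A_1,A_2,M$ independent and uniform. Then
\[
\msf a_1=\msf t_1=3m,\qquad \msf s_1=\msf n_1=7m/2,\qquad \msf a_2=\msf s_2=0,\qquad \msf t_2=\msf n_2=m.
\]
The rates $R_{1p}=5m/2$, $R_{2c}=m$, $R_{1c}=R_{2p}=0$ satisfy \eqref{eq_split}, and $R_1+2R_2=9m/2$.

Now suppose Tx2 is not told $S_1$, while all other nodes know both states. Its feedback is part of its own input, so $X_2^N$ is a function of $(W_2,S_2^N)$. Thus $(X_2^N,S_2^N)$ is independent of $(W_1,S_1^N)$. Put
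\[
\wt A=S_1A_2,\qquad G=K_2-K_1,\qquad \beta=\frac1N\sum_t\Pr(G[t]\ne0).
\]
By induction on time, $(W_1,\bS,\wt A^N,G^N)$ determines $X_1^N$ and $K_2^N$. Since $W_1$ is independent of $(X_2^N,\bS)$,
\begin{equation}\label{eq_c1}
H(K_2^N|\wt A^N,\bS)\le H(G^N)\le N(1+\beta m).
\end{equation}
Since $S_1^N$ is independent of $(X_2^N,S_2^N)$ and $p_1=1/2$,
\[
H(\wt A^N|K_2^N,\bS)\ge\sum_tH(\wt A[t]\,|A_2^{t-1},K_2^N,\bS)=\tfrac12H(A_2^N|K_2^N,\bS)\ge\tfrac12\big(H(A_2^N|\bS)-H(K_2^N|\bS)\big).
\]
Also $H(\wt A^N|\bS)\le Nm/2$. Hence $I(K_2^N;\wt A^N|\bS)\le\frac12\big(Nm-H(A_2^N|\bS)+H(K_2^N|\bS)\big)$. Adding \eqref{eq_c1} and rearranging,
\[
H(K_2^N|\bS)\le 2N(1+\beta m)+Nm-H(A_2^N|\bS).
\]
The sequences $A_1^N+A_2^N$ and $M'^N$ have entropy at most $Nm$ and $N(1+2m(1-\beta))$, respectively. The terms in $\beta$ cancel, and
\[
H(Y_1^N|\bS)\le N(4m+3)-H(A_2^N|\bS).
\]
Finally, $H(Y_1^N|W_1,\bS)\ge H(A_2^N|\bS)$ by injectivity, and $H(A_2^N|\bS)\ge NR_2-o(N)$ by Fano's inequality. Therefore $NR_1-o(N)\le I(W_1;Y_1^N|\bS)\le N(4m+3)-2NR_2+o(N)$, which proves (c).

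\appendices
\section{Proof of Corollaries~\ref{cor_Lin} and~\ref{cor_Add}}\label{app_Eval}
\subsection{Linear Channels}
Put $X=(X_1,X_2)$. For any matrices $\mb A,\mb B$ and any distribution of $X$,
\[
H(\mb AX|\mb BX)\le\Big(\rk\begin{bmatrix}\mb A\\ \mb B\end{bmatrix}-\rk\mb B\Big)\log|\mbb F|,
\]
with equality when $X$ is uniform. Given $(U,S)$, each of $\msf a_i,\msf s_i,\msf t_i$ is a conditional entropy of this form, and $\msf n_i\le H(Y_i)$. So the stated ranks are upper bounds for every input distribution and every choice of $Q$. With $k=0$, constant $U$ and uniform inputs, we have $\msf e_i\ge H(Y_i)$, and all the upper bounds are attained together.

\subsection{Binary Adder}
Here $V_i=X_i$, so $\msf a_i=0$ and $\msf t_i=\msf s_j=H(X_i|U)$. Given $Y$, either input determines the other. Hence \eqref{eq_onoff} gives
\[
\msf e_1=\msf e_2=\msf e(\theta):=H(Y|U)+\theta H(X_1|Y,U).
\]
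Bounds \eqref{eq_3} and \eqref{eq_4} follow from \eqref{eq_1} and \eqref{eq_2}, which proves the formula. Since $\msf e(\theta)\le H(X_1|U)+H(X_2|U)$, the sum capacity is $C(\theta)=\max\min\{H(Y),\msf e(\theta)\}$. Independent uniform inputs give $C(\theta)\ge3/2$. The perfect-feedback sum capacity is $C(1)\approx1.5822<\log3$ \cite{W84}.

Let $\theta<\theta'$ and take a maximizer for $\theta$. If $H(X_1|Y,U)=0$, then for each $u$ one of the inputs is constant, so $\msf e(\theta)\le1$, which is impossible. Hence $\msf e(\theta')>C(\theta)$. Now mix in, with small weight $\lambda$, three new values of $U$ that fix the inputs and make $Y$ uniform. By concavity the new output entropy is at least $(1-\lambda)C(\theta)+\lambda\log3>C(\theta)$. The new value of $\msf e(\theta')$ is $1-\lambda$ times the old one, so it still exceeds $C(\theta)$. Thus $C(\theta')>C(\theta)$.

\section{Proof of Fact~\ref{fact_split}}\label{app_Split}
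The chain rule, injectivity and the independence of the inputs given $U$ yield
\[
\msf s_j\ge\msf a_j,\qquad
\msf s_j\ge I(V_i;Y_j|X_j,U)=H(V_i|U),\qquad
\msf t_i\le I(X_i;Y_i,V_i|V_j,U)=H(V_i|U)+\msf a_i .
\]
In particular $\msf t_i\le\msf a_i+\msf s_j$.

The condition $R_i\le\msf t_i$ is part of \eqref{eq_1}. The other conditions in \eqref{eq_split}, together with non-negativity, say that
\[
l_i:=(R_1+R_2-\msf n_j)^+\le R_{ip}\le u_i:=\min\{\msf a_i,R_i\},\qquad
R_1-\msf s_2\le R_{1p}-R_{2p}\le\msf s_1-R_2 .
\]
We have $l_i\le u_i$ by \eqref{eq_1} and \eqref{eq_2}, so $R_{1p}-R_{2p}$ can take any value in $[l_1-u_2,u_1-l_2]$. The interval $[R_1-\msf s_2,\msf s_1-R_2]$ is non-empty by \eqref{eq_3}. The two intervals meet if $u_i-l_j\ge R_i-\msf s_j$ for both $(i,j)$. Expanded, this is
\[
2R_i+R_j\le\msf a_i+\msf n_i+\msf s_j,\qquad R_i\le\msf a_i+\msf s_j,\qquad R_1+R_2\le\msf n_i+\msf s_j,\qquad 0\le\msf s_j .
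\]
The first inequality is \eqref{eq_4}. The second follows from $R_i\le\msf t_i$, and the third from \eqref{eq_2} and $\msf a_j\le\msf s_j$.

\section{Proof of Facts~\ref{fact_ind}--\ref{fact_up}}\label{app_Facts}
\subsection{Proof of Fact~\ref{fact_ind}}
Fix the value of $\bS$, and let $\Omega_i=(W_i,\wt Y_i^{t-1})$. Then $\Omega_i$ determines $X_i^t$, $V_i^t$ and $\wt V_i^{t-1}$. We have
\[
p(\omega_1,\omega_2)=\prod_{i=1}^2\Big(p(w_i)\prod_{l<t}p\big(\wt y_i[l]\,\big|\,x_i[l],v_j[l],s[l]\big)\Big).
\]
The event $\{U_t=u\}$ is the intersection of a condition on $\Omega_1$ and a condition on $\Omega_2$. On this event, by (F2), the $i$th factor depends only on $\omega_i$ and $u$. Hence $\Omega_1$ and $\Omega_2$ are independent given $U_t$, which gives the first chain.

Given $(\Omega_1,\Omega_2)$, the sequence $Y_i^{t-1}$ has distribution $\prod_{l<t}p(y_i[l]\,|\,x_i[l],v_j[l],\wt y_i[l],s[l])$. This depends on $\Omega_j$ only through $V_j^{t-1}$. Therefore
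\[
p(\omega_i,y_i^{t-1},\omega_j|u)=p(\omega_i|u)\,p(y_i^{t-1}|\omega_i,v_j^{t-1})\,p(\omega_j|u).
\]
So $(\Omega_i,Y_i^{t-1})$ and $\Omega_j$ are independent given $(V_j^{t-1},U_t)$, which gives the second chain.

\subsection{Proof of Fact~\ref{fact_low}}
The triple $(W_i,Y_i^{t-1},\bS)$ determines $X_i^t$. By injectivity it determines $V_j^{t-1}$, and hence also $U_t$. Adding $Y_i[t]$ determines $V_j[t]$. Thus
\begin{align*}
H(Y_i[t]\,|W_i,Y_i^{t-1},\bS)&=H(V_j[t]\,|W_i,Y_i^{t-1},V_j^{t-1},U_t,\bS)+H(Y_i[t]\,|X_i[t],V_j[t])\\
&=H(V_j[t]\,|V_j^{t-1},U_t,\bS)+H(Y_i[t]\,|X_i[t],V_j[t]),
\end{align*}
where the second step is Fact~\ref{fact_ind}. Now sum over $t$.

\subsection{Proof of Fact~\ref{fact_up}}
In each of the first four lines below, the past of the sequences on the left, together with $\bS$, determines $U_t$. Expanding in time and dropping conditioning gives
\begin{align*}
N^{-1}H(Y_i^N,V_1^N,V_2^N|\bS)&\le d_1+d_2+H(Y_i|V_1,V_2,U),\\
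N^{-1}H(Y_i^N,V_i^N,\wt V_j^N|\bS)&\le d_i+H(Y_i,\wt V_j|V_i,U,S),\\
N^{-1}H(Y_i^N,V_j^N,\wt V_i^N|\bS)&\le d_j+H(Y_i,\wt V_i|V_j,U,S),\\
N^{-1}H(Y_i^N,\wt V_1^N,\wt V_2^N|\bS)&\le H(Y_i,\wt V_1,\wt V_2|U,S),\\
N^{-1}H(Y_i^N|\bS)&\le H(Y_i|Q).
\end{align*}
Every left side is at least $N^{-1}H(Y_i^N|\bS)$. The pair $(\wt V_1,\wt V_2)$ is a function of $(X_i,V_j,S)$. So subtracting $H(Y_i|X_i,V_j)$ from the five entropies on the right gives $\hat{\msf a}_i$, $\hat{\msf s}_i$, $\hat{\msf t}_i$, $\hat{\msf e}_i$ and $I(X_i,V_j;Y_i|Q)$, respectively.

\section{Proof of Fact~\ref{fact_hyp}}\label{app_Hyp}
First let $N=1$. We use natural logarithms and write $\|\cdot\|$ for the $\ell_1$ norm. Choose a state $s^*$ with $S_1=0$ and $\pi:=\mu_S(s^*)>0$. Put
\[
\delta_1=\|\rho-\rho_Z\times\mu_S\|,\qquad \delta_2=\|\rho(\cdot,s^*)-\rho_S(s^*)\mu_Z\|.
\]
By the chain rule and Pinsker's inequality,
\begin{align*}
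D(\rho\|\mu)-D(\rho_Z\|\mu_Z)&=D(\rho\|\rho_Z\times\mu_S)\ge\delta_1^2/2,\\
D(\rho\|\mu)-D(\rho_{\wt Z}\|\mu_{\wt Z})&\ge\rho_S(s^*)\,D(\rho_{Z|s^*}\|\mu_Z)\ge\delta_2^2/2 .
\end{align*}
The triangle inequality gives
\[
\pi\|\rho_Z-\mu_Z\|\le\|\pi\rho_Z-\rho(\cdot,s^*)\|+\delta_2+|\rho_S(s^*)-\pi|\le2\delta_1+\delta_2 ,
\]
so $\|\rho-\mu\|\le(3\delta_1+\delta_2)/\pi$. Let $\mu_{\min}$ be the smallest positive probability of $\mu$. Bounding relative entropy by $\chi^2$-divergence,
\[
D(\rho\|\mu)\le\frac{\|\rho-\mu\|^2}{\mu_{\min}}\le\frac{10(\delta_1^2+\delta_2^2)}{\pi^2\mu_{\min}} .
\]
This proves the claim for $N=1$, with $c=\pi^2\mu_{\min}/20$.

For general $N$, expand all three divergences by the chain rule. By convexity, the $t$th term of each divergence on the left can only increase if we condition on all of $(Z^{t-1},S^{t-1})$. Apply the case $N=1$ to each conditional distribution of $(Z[t],S[t])$, average, and sum over $t$.

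\end{document}
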